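\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ts}{\theta^*}
\newcommand{\ttil}{\widetilde{\theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nc}[1]{\|#1\|_{\mathrm c}}
\newcommand{\no}[1]{\|#1\|_{\mathrm o}}
\newcommand{\np}[1]{\|#1\|_{\psi}}
\newcommand{\nl}[2]{\|#1\|_{L^{#2}}}
\newcommand{\REM}{R_{\mathrm{EM}}}
\newcommand{\Ropt}{R_{\mathrm{opt}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\begin{center}
{\LARGE\bf Universal guarantees for the EM algorithm:\\[3pt]
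From complete to incomplete data}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Finite-sample guarantees for the EM algorithm rest on stability conditions that are verified model by model, usually under a separation or signal-to-noise assumption. We show that this verification is unnecessary. We assume regularity of the complete-data model only, and allow the observations to be produced from the complete data by an arbitrary Markov kernel. Let $d$ be the number of parameters, and let $\gamma=1-\lambda$ be the fraction of missing information at the true parameter. Given $n\gtrsim d/\lambda^2$ samples, EM approaches the efficient estimator at a linear rate from every point of a ball with radius of order $\sqrt\lambda$. The constants depend on neither the kernel nor the dimension, and the model may be misspecified. When $\lambda=0$, EM still squares the error of its initializer. For Gaussian complete data, the largest basin valid for all kernels has radius $(1+o(1))\sqrt{\frac12\log(1/\gamma)}$, both as $\gamma\to0$ and as $\gamma\to1$, and no algorithm does better by more than a constant factor. We derive consequences for Gaussian mixtures with arbitrary unknown covariances, for mixtures of any number of regressions, and for regression with missing covariates at every missing rate.
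\end{abstract}

\section{Introduction}

The expectation-maximization (EM) algorithm is used when a statistical problem would be easy if the data were complete, but part of the data has been hidden, censored or corrupted. The likelihood of what remains is usually not concave. One would like to know how accurate the starting point must be, how many samples and iterations are needed, and whether the output is as good as the maximum likelihood estimate (MLE). This paper answers these questions simultaneously for all ways of losing data.

The classical theory is general but qualitative. Dempster, Laird and Rubin~\cite{dlr} identified the limiting rate of EM as the \emph{fraction of missing information}, and Wu~\cite{wu} gave conditions for convergence to stationary points. Neither result bounds the size of the basin of attraction or the sample size.

A quantitative theory was introduced by Balakrishnan, Wainwright and Yu~\cite{bwy}. It requires a first-order stability condition on a ball around the truth, and a bound on the deviation between the sample and population updates. They checked these conditions for symmetric two-component mixtures of Gaussians and of regressions at high signal-to-noise ratio, and for regression with a small enough rate of missing covariates. Later frameworks keep hypotheses of this kind~\cite{wang,yi,wyzz}, or assume local convexity or a functional inequality~\cite{kunstner,caprio}. Each new model has thus needed its own analysis. Mixtures of $k$ Gaussians have been treated under separation assumptions, with spherical covariances~\cite{kc,segol} and recently with a common unknown covariance~\cite{bing}. Mixtures of $k$ regressions have been treated at high signal-to-noise ratio~\cite{kcmlr}. Misspecification, listed as an open problem in~\cite{bwy}, is studied in~\cite{dwivedimis,mallik}, and a singular mixture in~\cite{dwivedi}.

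Global convergence is known in special cases: symmetric two-component mixtures~\cite{xhm,dtz,wuzhou}, over-parameterized gradient EM for well-separated mixtures~\cite{zhou}, and population EM for univariate location mixtures~\cite{balanov}. It fails in general~\cite{jin}, so a theory that covers all models has to be local.

We show that the fraction of missing information $\gamma=1-\lambda$, evaluated at the single point $\ts$, controls the whole local theory. Our only regularity assumption concerns the complete data. Theorem~\ref{ThmMaster} gives a one-step inequality for sample-based EM that holds for every observation scheme, identifiable or not. Theorem~\ref{ThmEfficient} shows that when $n\gtrsim d/\lambda^2$, EM reaches the efficient estimator, up to a lower-order term, from a ball with radius of order $\sqrt\lambda$. There is no sample-splitting and there are no logarithmic factors. Theorem~\ref{ThmLarge} shows that in exponential families the basin grows as $\gamma\to0$. Theorem~\ref{ThmSharp} determines the universal radius for Gaussian complete data, with the exact constant in both limits. Among the consequences is what is, to our knowledge, the first finite-sample guarantee for EM in a mixture of Gaussians with arbitrary, unequal, unknown covariance matrices.

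The principle that regularity survives a loss of information goes back to Le Cam and Yang~\cite{lecam}, who proved it for local asymptotic normality. Our results can be read as a non-asymptotic and algorithmic form of that principle. We keep the population-then-sample strategy of~\cite{bwy}. Centering the empirical process at $\ts$ is also used in~\cite{wyzz,wuzhou,bing}, and finite-sample expansions of the MLE, under assumptions on the observed likelihood, are developed by Spokoiny~\cite{spokoiny}. Two further ingredients make the theory universal. The first is an expansion of the population score whose error is small in precisely those directions where little information is observed. It plays the role of the tangential cone condition in inverse problems~\cite{hanke}, but holds automatically. The second is a bracketing of E-steps between difference quotients of conditional cumulant generating functions, which yields uniform deviation bounds for any kernel.

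Section~\ref{SecBackground} sets up the problem and three running examples. Section~\ref{SecMain} contains the general theorems, and Section~\ref{SecModels} applies them to the examples. The longer technical arguments are in the appendices.

\section{Background and model examples}
\label{SecBackground}

\subsection{EM algorithm and missing information}

The complete data $X$ have a positive density $f_\theta$, with $\theta$ in an open convex set $\Omega\subseteq\R^d$. The observation $Y$ is drawn from $X$ through a known Markov kernel that does not depend on $\theta$. All sample spaces are standard Borel, and nothing else is assumed about the kernel. We write $P_\theta$ for the law of $Y$, and $\E$ for expectation under the joint law of $(X,Y)$ at $\ts$. Define
\[
L_\theta:=\log\frac{f_\theta(X)}{f_{\ts}(X)},\qquad
\ell_\theta:=\log\frac{dP_\theta}{dP_{\ts}}(Y)=\log\E[e^{L_\theta}\mid Y],\qquad
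\E_\theta[h\mid Y]=\frac{\E[he^{L_\theta}\mid Y]}{\E[e^{L_\theta}\mid Y]} .
\]

\paragraph{EM updates:}
Let $\En$ denote the average over the samples $Y_1,\dots,Y_n$. The EM iterates are $\theta^{t+1}=M_n(\theta^t)$, where
\[
Q_n(\theta'|\theta):=\En\,\E_\theta[L_{\theta'}\mid Y],\qquad
M_n(\theta):=\arg\max_{\theta'\in\Omega}Q_n(\theta'|\theta).
\]
Derivatives of $Q_n$ are taken in its first argument. By Jensen's inequality, the log likelihood $\ell_n(\theta):=\En\ell_\theta$ does not decrease along the iterates.

\paragraph{Samples and misspecification:}
The samples are i.i.d.\ from a law $\bar P$, which need not belong to the model. Given a tolerance $\delta\in(0,1)$, we set
\begin{equation}
\label{EqnEps}
\omega:=\sqrt{\chi^2(\bar P\,\|\,P_{\ts})},\qquad
\eps:=\sqrt{\frac{d+\log(1/\delta)}{n}}+\omega .
\end{equation}
The model is well specified when $\omega=0$. The population operator $M$ is obtained by replacing $\En$ with $\E$. Our results apply to it with $\eps=0$.

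\paragraph{Two information norms:}
The complete and observed scores are $T:=\nabla L_{\ts}$ and $S:=\E[T\mid Y]$. Their covariances $I_{\mathrm c}\succeq I_{\mathrm o}$ are the two Fisher information matrices. Set
\[
\nc{u}^2:=u^\top I_{\mathrm c}u,\qquad \no{u}^2:=u^\top I_{\mathrm o}u,\qquad
\lambda:=\min_{u\neq0}\frac{\no{u}^2}{\nc{u}^2},\qquad \gamma:=1-\lambda,
\]
and $\B(r):=\{\theta:\nc{\theta-\ts}\le r\}$. Thus $\gamma$ is the largest fraction of missing information in the sense of~\cite{dlr}, and $\E\Var(\langle u,T\rangle\mid Y)\le\gamma\nc{u}^2$. In all results, $\lambda$ may be replaced by a lower bound and $\gamma$ by an upper bound.

We measure tails by the sub-exponential norm $\np{W}:=\sup_{q\ge1}\nl{W}{q}/q$. Recall that $\np{W}\le b$ implies $\E e^{|W|/(6b)}\le2$, and that $\E e^{|W|/b}\le 2$ implies $\np{W}\le b$.

\begin{definition}[Complete-data regularity]
For $K\ge1$, the model is \emph{$K$-regular} at $\ts$ if $\theta\mapsto\log f_\theta(x)$ is concave and three times continuously differentiable for each $x$, the matrix $I_{\mathrm c}$ is positive definite, $\B(1/K)\subseteq\Omega$, and
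\[
\np{\nabla^jL_\theta[u,\dots,u]}\le K\qquad\text{for $j=1,2,3$, all $\theta\in\B(1/K)$, and all $\nc{u}=1$.}
\]
\end{definition}

The observation $Y$ does not appear in this condition. As a basic case, consider an exponential family $L_\theta=\langle\theta-\ts,T\rangle-A(\theta)$ on the interior of its natural parameter space, with $I_{\mathrm c}\succ0$. If $\np{\langle u,T\rangle}\le K_0\nc{u}$ for all $u$, then the model is $K$-regular with $K=O(K_0^3)$. Indeed, the derivatives of $A$ are cumulants of $\langle u,T\rangle$ under $f_\theta$, and $\nl{e^{L_\theta}}{2}\le2$ on $\B(1/(12K_0))$.

\subsection{Illustrative examples}
\label{SecExamples}

\subsubsection{Gaussian mixture models}

The complete data consist of a label $Z\in[k]$, equal to $j$ with probability $w_j$, and a vector $Y\sim\N(\mu_Z,\Sigma_Z)$ in $\R^p$. Only $Y$ is observed. All weights, means and covariances are unknown, so that $d=k(p+1)(p+2)/2-1$. The complete data form an exponential family, which we index by its natural parameter. EM does not depend on the parameterization, and here it is the familiar iteration of responsibilities followed by weighted proportions, means and covariances.

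\subsubsection{Mixture of regressions}

With the same label $Z$, let $U\sim\N(0,I_p)$ and $V=\langle\beta_Z,U\rangle+\sigma_Ze$, where $e\sim\N(0,1)$ and $Z,U,e$ are independent. We observe $Y=(U,V)$. The weights, regression vectors and noise levels are unknown, so that $d=k(p+2)-1$.

\subsubsection{Linear regression with missing covariates}

Let $U\sim\N(0,I_d)$ and $V=\langle\theta,U\rangle+\sigma e$, with $\sigma$ known. We observe $V$, and each coordinate of $U$ is hidden independently with probability $\pi<1$. The E-step computes the exact conditional first and second moments of $U$.

\section{General convergence results}
\label{SecMain}

Throughout this section the complete-data model is $K$-regular and the kernel is arbitrary. The letters $c$ and $C$, with or without subscripts, denote positive constants that depend only on $K$. Both $1/c$ and $C$ are bounded by polynomials in $K$.

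The theorems are stated in invariant form. In the lemmas, propositions and proofs, we change coordinates so that $\ts=0$ and $I_{\mathrm c}=I$. Then $\nc{\cdot}$ is the Euclidean norm, written $|\cdot|$, and $J:=I_{\mathrm o}$ satisfies $\lambda I\preceq J\preceq I$. By polarization and integration along segments, the variables $L_\theta$, $\nabla L_\theta[u]$ and $\nabla^2L_\theta[u,u]$ with $|u|=1$ are $C$-Lipschitz in $\theta\in\B(1/K)$ for the norm $\np{\cdot}$. Also $\np{L_\theta}\le K|\theta|$.

\subsection{Population-level analysis}

We first record that an E-step preserves sub-exponential tails, whatever is being conditioned on. For functions $H$ and $h$ of $X$, write
\[
\E^H[h\mid Y]:=\frac{\E[he^H\mid Y]}{\E[e^H\mid Y]},\qquad \Phi(H):=\log\E[e^H\mid Y].
\]

\begin{lemma}
\label{LemTilt}
If $\np{H},\np{H'}\le1/24$, then with an absolute constant $C$,
\begin{subequations}
\begin{align}
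\np{\E^H[h\mid Y]}&\le C\np{h},\label{EqnTiltA}\\
\nl{\E^H[h\mid Y]-\E^{H'}[h'\mid Y]}{8}&\le C\big(\np{h-h'}+\np{h}\np{H-H'}\big),\label{EqnTiltB}\\
\np{\Phi(H)-\Phi(H')}&\le C\np{H-H'}.\label{EqnTiltC}
\end{align}
\end{subequations}
\end{lemma}

The proof is in Appendix~\ref{AppTilt}, where we also justify differentiating under the expectations. In particular, the observed score at $\theta$ is $s_\theta:=\nabla\ell_\theta=\E_\theta[\nabla L_\theta\mid Y]$, and $s_0=S$.

\begin{proposition}
\label{PropPop}
For all $|\theta|\le c$ and $u\in\R^d$, we have $\sqrt{\chi^2(P_\theta\|P_0)}\le\no{\theta}+C|\theta|^2$ and
\begin{equation}
\label{EqnPop}
|\langle\E s_\theta+J\theta,u\rangle|\le C\big(|\theta|\,\no{\theta}\,|u|+|\theta|^2\no{u}+|\theta|^3|u|\big).
\end{equation}
\end{proposition}

A Taylor expansion would give the error $C|\theta|^2|u|$, and hence a basin with radius of order $\lambda$. In~\eqref{EqnPop}, each second-order term carries a factor of the weaker norm $\no{\cdot}$. This is what enlarges the radius to $\sqrt\lambda$.

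\begin{proof}
Differentiating $\E e^{L_\theta}=1$ gives $\E[e^{\ell_\theta}s_\theta]=0$, and hence
\begin{equation}
\label{EqnProduct}
-\E\langle s_\theta,u\rangle=\E\big[(e^{\ell_\theta}-1)\,\langle s_\theta,u\rangle\big].
\end{equation}
We linearize the two factors separately. The first equals $\langle S,\theta\rangle+a$, where $a=\E[e^{L_\theta}-1-\langle T,\theta\rangle\mid Y]$ satisfies
\[
\nl{a}{2}\le\nl{L_\theta-\langle T,\theta\rangle}{2}+\nl{L_\theta^2e^{|L_\theta|}}{2}\le C|\theta|^2 .
\]
This proves the bound on $\chi^2$. By~\eqref{EqnTiltB}, the second factor equals $\langle S,u\rangle+b$ with $\nl{b}{2}\le C|\theta||u|$. Expand the product, and apply the Cauchy--Schwarz inequality with $\nl{\langle S,u\rangle}{2}=\no{u}$.
\end{proof}

\subsection{Guarantees for sample-based EM}

All of the probability needed for the next two theorems is contained in the following lemma, proved in Appendix~\ref{AppDeviation}. We write $\rho=\rho(\theta):=(|\theta|^2+\eps)^{1/2}$.

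\begin{lemma}
\label{LemDeviation}
If $\eps\le c$, then with probability at least $1-\delta$, for all $|\theta|,|\theta'|\le c$ and all $u$,
\begin{subequations}
\begin{align}
|\langle\En S,u\rangle|&\le C\big(\eps\no{u}+\eps^{3/2}|u|\big),\label{EqnDevA}\\
|(\En-\E)(s_\theta-S)|&\le C\rho^3,\label{EqnDevB}\\
\|\nabla^2Q_n(\theta'|\theta)+I\|_{\mathrm{op}}&\le C(|\theta|+|\theta'|+\eps).\label{EqnDevC}
\end{align}
\end{subequations}
\end{lemma}

\begin{proposition}
\label{PropLinear}
On the event of Lemma~\ref{LemDeviation}, if $\rho(\theta)\le c$, then $M_n(\theta)$ exists and is unique, and
\[
\nabla\ell_n(\theta)=\En S-J\theta+e_0(\theta),\qquad M_n(\theta)=\theta+\En S-J\theta+e_1(\theta),
\]
where both remainders satisfy
\begin{equation}
\label{EqnRemainder}
|\langle e_i(\theta),u\rangle|\le C\big(\rho\no{\theta}|u|+|\theta|^2\no{u}+\rho^3|u|\big)\qquad\text{for all }u .
\end{equation}
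\end{proposition}

\begin{proof}
Since $\E S=0$, we have $e_0=(\E s_\theta+J\theta)+(\En-\E)(s_\theta-S)$. The bound for $e_0$ follows from~\eqref{EqnPop} and~\eqref{EqnDevB}. Put $G:=\nabla\ell_n(\theta)=\nabla Q_n(\theta|\theta)$. From $|J\theta|\le\no{\theta}$ and~\eqref{EqnDevA}, we get $|G|\le C(\no{\theta}+\rho^2)\le C\rho$.

By~\eqref{EqnDevC}, the Hessian of $Q_n(\cdot|\theta)$ is within $C\rho\le1/2$ of $-I$ on the ball of radius $5|G|+\rho$ around $\theta$. As $Q_n(\cdot|\theta)$ is concave on $\Omega$, it has a unique maximizer, at distance at most $4|G|$ from $\theta$. The gradient vanishes there. Hence $M_n(\theta)-\theta=\Gamma^{-1}G$, where $-\Gamma$ is the average of the Hessian over the segment. It follows that $|e_1-e_0|\le C\rho|G|\le C(\rho\no{\theta}+\rho^3)$.
\end{proof}

Our first theorem makes no assumption on $\lambda$.

\begin{theorem}
\label{ThmMaster}
Suppose that $\eps\le c$. With probability at least $1-\delta$, the following statements hold.
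\begin{enumerate}
\item[(a)] For every $\theta\in\B(c)$,
\begin{equation}
\label{EqnMaster}
\nc{M_n(\theta)-\ts}^2\le\nc{\theta-\ts}^2-\tfrac12\no{\theta-\ts}^2+C_1\big(\nc{\theta-\ts}^4+\eps^2\big).
\end{equation}
\item[(b)] For every $\theta^0$, set $\rho_0^2:=\nc{\theta^0-\ts}^2+\eps$. For all integers $1\le t\le c_1/\rho_0^2$,
\[
\nc{\theta^t-\ts}^2\le2\rho_0^2\qquad\text{and}\qquad\chi^2(P_{\theta^t}\|P_{\ts})\le C\rho_0^2/t .
\]
\end{enumerate}
\end{theorem}

At the last admissible iteration, the $\chi$-distance from $P_{\theta^t}$ to the truth is $O(\nc{\theta^0-\ts}^2+\eps)$. In this sense EM squares the error of its initializer, even in a singular or unidentifiable model. A pilot estimate with error $(d/n)^{1/4}$ becomes a density estimate with error $\sqrt{d/n}$ after order $\sqrt{n/d}$ steps. These are the scalings found for the symmetric Gaussian mixture in~\cite{dwivedi,wuzhou}.

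\begin{proof}
For $i=0,1$, let $g_i:=\En S+e_i(\theta)$. By~\eqref{EqnDevA} and~\eqref{EqnRemainder},
\begin{equation}
\label{EqnG}
|\langle g_i,u\rangle|\le C\big(\rho\no{\theta}|u|+\rho^2\no{u}+\rho^3|u|\big),\qquad\text{and so}\quad |g_i|\le C\rho^2 .
\end{equation}
We have $M_n(\theta)=u+g_1$ with $u=(I-J)\theta$. Since $0\preceq J\preceq I$, this vector satisfies $|u|^2\le|\theta|^2-\no{\theta}^2$ and $\no{u}\le\no{\theta}$. Therefore
\[
|M_n(\theta)|^2\le|\theta|^2-\no{\theta}^2+C(\rho^2\no{\theta}+\rho^4)\le|\theta|^2-\tfrac12\no{\theta}^2+C\rho^4,
\]
which is part (a).

For part (b), as long as $|\theta^s|^2\le2\rho_0^2$, the last term in~\eqref{EqnMaster} is at most $5C_1\rho_0^4$. If $c_1$ is small enough, induction gives
\[
|\theta^t|^2+\tfrac12\sum_{s<t}\no{\theta^s}^2\le2\rho_0^2\qquad\text{for }t\le c_1/\rho_0^2 .
\]
Thus $\no{\theta^s}^2\le4\rho_0^2/t$ for some $s<t$. Integrating $\nabla\ell_n$ along the segment from $0$ to $\theta$ and using~\eqref{EqnG}, we find that
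\[
-\no{\theta}^2-C\rho_0^4\le\ell_n(\theta)\le-\tfrac14\no{\theta}^2+C\rho_0^4\qquad\text{whenever }|\theta|^2\le2\rho_0^2 .
\]
Since $\ell_n(\theta^t)\ge\ell_n(\theta^s)$, this yields $\no{\theta^t}^2\le4\no{\theta^s}^2+C\rho_0^4\le C\rho_0^2/t$. Proposition~\ref{PropPop} converts this into the bound on $\chi^2$.
\end{proof}

When $\lambda>0$, the benchmark is the efficient oracle estimator
\[
\ttil:=\ts+I_{\mathrm o}^{-1}\,\En S .
\]
In a well-specified model it is unbiased, and its covariance is the Cram\'er--Rao matrix $I_{\mathrm o}^{-1}/n$. In particular, $\no{\ttil-\ts}^2$ has mean exactly $d/n$.

\begin{theorem}
\label{ThmEfficient}
Suppose that $\lambda>0$ and $\eps\le c\lambda$. With probability at least $1-\delta$, we have $\no{\ttil-\ts}\le C\eps$, and the following statements hold.
\begin{enumerate}
\item[(a)] For every $\theta^0\in\B(c_0\sqrt\lambda)$, the EM iterates stay in this ball, and for all $t\ge1$,
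\begin{subequations}
\begin{align}
\nc{\theta^t-\ts}&\le e^{-\lambda t/8}\nc{\theta^0-\ts}+C\eps/\sqrt\lambda,\label{EqnLinearRate}\\
\no{\theta^t-\ttil}&\le C\sqrt\lambda\,e^{-\lambda t/8}+C\eps\sqrt{\eps/\lambda}.\label{EqnEfficient}
\end{align}
\end{subequations}
\item[(b)] Every stationary point $\widehat\theta$ of $\ell_n$ in this ball, and every maximizer $\widehat\theta$ of $\ell_n$ over it, satisfies $\no{\widehat\theta-\ttil}\le C\eps\sqrt{\eps/\lambda}$.
\end{enumerate}
\end{theorem}

When $\eps/\lambda\to0$, the distance from EM to the local MLE is thus of smaller order than the statistical error. The guarantee is uniform over $\theta^0$, so the initializer may be computed from the same samples.

The requirement $n\gtrsim d/\lambda^2$ has the right order. If $X\sim\N(\theta,I)$ and the kernel adds independent noise so that $Y\sim\N(\theta,I/\lambda)$, the minimax squared error over a ball of radius $\sqrt\lambda$ has order $\min\{\lambda,d/(n\lambda)\}$. With fewer samples, no estimator improves on the starting point by more than a constant factor.

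\begin{proof}
We use $|u|\le\no{u}/\sqrt\lambda$ repeatedly. First,~\eqref{EqnDevA} gives $\no{\ttil}=\sup_u\langle\En S,u\rangle/\no{u}\le C\eps$. We choose $c_0$ small, and then $c$ small relative to $c_0$. In particular, $\ttil\in\B(c_0\sqrt\lambda)$. On this ball,~\eqref{EqnMaster} implies
\[
|M_n(\theta)|^2\le(1-\lambda/4)|\theta|^2+C_1\eps^2 .
\]
The ball is therefore invariant, and summing a geometric series gives~\eqref{EqnLinearRate}.

For $\theta$ in the ball, put $v:=\theta-\ttil$. We have $\rho\le\sqrt\lambda$ and $|\theta|^2\le\rho\no{\theta}/\sqrt\lambda$, as well as $\no{\theta}\le\no{v}+C\eps$ and $\rho\le\no{v}/\sqrt\lambda+C\sqrt\eps$. Substituting into~\eqref{EqnRemainder} gives
\begin{equation}
\label{EqnDual}
\sup_{u\ne0}\frac{|\langle e_i(\theta),u\rangle|}{\no{u}}
\le\frac{C\rho}{\sqrt\lambda}\big(\no{\theta}+\eps\big)
\le C\Big(\frac{\rho}{\sqrt\lambda}+\frac\eps\lambda\Big)\no{v}+\zeta
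\le\frac{\no{v}}{10}+\zeta,
\end{equation}
where $\zeta:=C\eps\sqrt{\eps/\lambda}$. Now $\nabla\ell_n(\theta)=-Jv+e_0(\theta)$, so a stationary point has $\no{v}\le2\zeta$. Integrating from $\ttil$ to $\theta$ gives
\begin{equation}
\label{EqnSandwich}
\tfrac14\no{v}^2-2\zeta^2\le\ell_n(\ttil)-\ell_n(\theta)\le\no{v}^2+\zeta^2 ,
\end{equation}
so a maximizer has $\no{v}^2\le8\zeta^2$. This proves part (b).

Finally, the vectors $v^s:=\theta^s-\ttil$ satisfy $v^{s+1}=(I-J)v^s+e_1(\theta^s)$. The supremum in~\eqref{EqnDual} also bounds $|e_1|$. Expanding the square, we obtain
\[
|v^{s+1}|^2\le|v^s|^2-\tfrac12\no{v^s}^2+6\zeta^2\le(1-\lambda/4)|v^s|^2-\big(\tfrac14\no{v^s}^2-6\zeta^2\big).
\]
Let $m:=\min_{s<t}\no{v^s}^2$. If $m>24\zeta^2$, then iterating gives $0\le(1-\lambda/4)^t|v^0|^2-(m/4-6\zeta^2)$. In either case, $m\le4(1-\lambda/4)^t|v^0|^2+24\zeta^2$. Monotonicity of $\ell_n$ and~\eqref{EqnSandwich} give $\no{v^t}^2\le4m+12\zeta^2$, and~\eqref{EqnEfficient} follows.
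\end{proof}

\subsection{Size of the basin of attraction}

When little information is missing, the basin is much larger than the ball of Theorem~\ref{ThmEfficient}. The reason is that tilting by a quantity that is nearly a function of $Y$ hardly changes the E-step.

\begin{lemma}
\label{LemSmall}
If $\E V=0$ and $\E\Var(V\mid Y)\le\sigma^2$, then for every $\eta\in(0,1/2]$,
\[
0\le\E\Phi(V)\le\eta^{-1}\big(\sigma^2\,\E e^{2V}\big)^{\eta/2}\big(\E e^{-\eta V/(1-\eta)}\big)^{1-\eta}.
\]
\end{lemma}

\begin{proof}
The lower bound is Jensen's inequality. Let $\bar V:=\E[V\mid Y]$ and $B:=\E[|V-\bar V|e^V\mid Y]$, so that $\E B\le(\sigma^2\E e^{2V})^{1/2}$. The inequalities $e^x\le1+|x|e^x$ and $\log(1+x)\le x^\eta/\eta$, the latter for $x\ge0$, give
\[
\E\Phi(V)=\E\Phi(V-\bar V)\le\E\log(1+e^{-\bar V}B)\le\eta^{-1}\E\big[e^{-\eta\bar V}B^\eta\big].
\]
Apply H\"older's inequality, and then Jensen's inequality to replace $\bar V$ by $V$.
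\end{proof}

\begin{theorem}
\label{ThmLarge}
Let the complete data form a $K$-regular exponential family, and suppose that $0<\gamma\le c$ and $\eps\log(1/\gamma)\le c$. With probability at least $1-\delta$, every $\theta\in\Omega$ such that
\begin{equation}
\label{EqnLargeBasin}
\E e^{\pm8\langle\theta-\ts,T\rangle}\le\gamma^{-1/8}\qquad\text{for both signs}
\end{equation}
satisfies $\nc{M_n(\theta)-\ts}\le C\big(\gamma^{1/8}+\eps\log(1/\gamma)\big)$. In particular, one EM step from any such point lands in the ball of Theorem~\ref{ThmEfficient}.
\end{theorem}

\begin{proof}
Let $a:=\frac18\log(1/\gamma)\ge1$ and $D:=\{v:\E e^{\pm4\langle v,T\rangle}\le e^a\}$. This is a compact, symmetric convex set containing a ball of radius $c_2$. Let $\mathcal C\subset D$ be a $1/2$-net of $D$ for the norm with unit ball $D$, with $|\mathcal C|\le5^d$. Then $D$ lies in the convex hull of $2\mathcal C$.

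For $v\in2\mathcal C$, the variable $V=\langle v,T\rangle$ satisfies $\E e^{\pm2V}\le e^a$, and so $|v|^2=\E V^2\le e^a$. Lemma~\ref{LemSmall} with $\eta=1/2$ gives $\E\Phi(V)\le2\gamma^{1/4}e^{3a/4}\le2\gamma^{1/8}$. By Jensen's inequality $\E e^{|\Phi(V)|}\le2e^a$, whence $\np{\Phi(V)}\le3a$. Bernstein's inequality, in the form~\eqref{EqnBernstein} below, and a union bound show that with probability at least $1-\delta$,
\[
\Psi_n(v):=\En\Phi(\langle v,T\rangle)\le\beta:=2\gamma^{1/8}+Ca\eps\qquad\text{for all }v\in2\mathcal C .
\]
Since $\Psi_n$ is convex and vanishes at zero, we get $|\Psi_n|\le\beta$ on $D$. Hence $|\nabla\Psi_n|\le4\beta/c_2$ on $\frac12D$, which is the set~\eqref{EqnLargeBasin}. The M-step maximizes $\langle\theta',\nabla\Psi_n(\theta)\rangle-A(\theta')$, where $\nabla A(0)=0$ and $\nabla^2A\succeq I/2$ on $\B(c)$. Thus $|M_n(\theta)|\le C\beta$.
\end{proof}

We now ask for the best possible radius when $X\sim\N(\theta,I_d)$. Let $\REM(\gamma)$ be the supremum of all $R$ with the following property: for every dimension, every kernel, and every $\ts$ at which the fraction of missing information is at most $\gamma$, population EM converges to $\ts$ from every $\theta^0\in\B(R)$. Define $\Ropt(\gamma)$ in the same way, with EM replaced by the best rule that is given the kernel, the point $\theta^0$ and the exact law of $Y$, and must output $\ts$.

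\begin{theorem}
\label{ThmSharp}
Let $r(\gamma):=\sqrt{\frac12\log(1/\gamma)}$. There is an absolute constant $c>0$ such that
\[
c\,r(\gamma)\le\REM(\gamma)\le\Ropt(\gamma)\le2\,r(\gamma)\qquad\text{for all }\gamma\in(0,1).
\]
Moreover,
\[
\lim_{\gamma\to0}\frac{\REM(\gamma)}{r(\gamma)}=\lim_{\gamma\to1}\frac{\REM(\gamma)}{r(\gamma)}=\lim_{\gamma\to1}\frac{\Ropt(\gamma)}{r(\gamma)}=1 .
\]
\end{theorem}

See Appendix~\ref{AppSharp} for the proof. Since $r(\gamma)\sim\sqrt{\lambda/2}$ as $\gamma\to1$, the radius in Theorem~\ref{ThmEfficient} has the optimal order. In the regime where almost all information is missing, EM has asymptotically the largest universal basin of any procedure, including the constant.

\paragraph{A summary:}
Each row of the table applies to every kernel.

\begin{center}
\small
\begin{tabular}{|l|l|l|c|}
\hline
Complete data & Condition & Result & Thm.\\ \hline
$K$-regular & $\eps\le c$ & EM squares the initial error & \ref{ThmMaster}\\
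$K$-regular & $\eps\le c\lambda$ & Linear rate and efficiency from $\B(c_0\sqrt\lambda)$ & \ref{ThmEfficient}\\
$K$-regular exp.\ family & $\gamma,\ \eps\log(1/\gamma)\le c$ & Basin contains the set~\eqref{EqnLargeBasin} & \ref{ThmLarge}\\
Gaussian & Population & Sharp universal radius & \ref{ThmSharp}\\ \hline
\end{tabular}
\end{center}

\section{Consequences for specific models}
\label{SecModels}

To apply the theory, one checks regularity of the complete data and bounds a single eigenvalue. We do this for the models of Section~\ref{SecExamples}, with proofs in Appendix~\ref{AppModels}. Each corollary allows misspecification through the definition~\eqref{EqnEps} of $\eps$. In each case the efficiency bound~\eqref{EqnEfficient} holds as well.

\subsection{Gaussian mixture models}

Let $w:=\min_jw_j$, and let $\tau>0$ be a lower bound on the total variation distance between any two true components. For parameters $\theta'=(w'_j,\mu'_j,\Sigma'_j)_j$, define the standardized errors $m_j:=\Sigma_j^{-1/2}(\mu_j'-\mu_j)$ and $\Delta_j:=\Sigma_j^{-1/2}\Sigma'_j\Sigma_j^{-1/2}-I$, and the affine-invariant distance
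\[
\operatorname{dist}(\theta',\ts):=\max_j\big\{|w_j'-w_j|+\|m_j\|_2+\|\Delta_j\|_F\big\}.
\]

\begin{corollary}[Gaussian mixtures with arbitrary covariances]
\label{CorGMM}
\hfill
\begin{enumerate}
\item[(a)] There are constants $c,C$ depending only on $(w,\tau)$ such that if $\eps\le c$, then with probability at least $1-\delta$, from every start with $\operatorname{dist}(\theta^0,\ts)\le c$,
\begin{equation}
\label{EqnGMM}
\operatorname{dist}(\theta^t,\ts)\le C(e^{-ct}+\eps)\qquad\text{for all }t\ge1 .
\end{equation}
\item[(b)] There is an absolute constant $C_0$ such that if $\Lambda:=\log\frac1{1-\tau}\ge C_0\log\frac2w$, then $1/c$ and $C$ can be taken polynomial in $1/w$. If also $\eps\Lambda\le c$, then with probability at least $1-2\delta$, the bound~\eqref{EqnGMM} holds from every start satisfying, for all $j$,
\[
\tfrac12\le w_j'/w_j\le2,\qquad\|\Delta_j\|_{\mathrm{op}}\le\tfrac1{20},\qquad\|m_j\|_2^2+\|\Delta_j\|_F^2\le\Lambda/C_0 .
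\]
\end{enumerate}
\end{corollary}

Part (a) allows components that overlap heavily or share a mean. The sample size is proportional to the number of parameters $d\asymp kp^2$. No constant depends on $p$, on the condition numbers of the covariances, or on the largest distance between means. Although the likelihood is unbounded, no covariance floor is needed. For a common covariance and well-separated means, $\sqrt\Lambda$ has the order of the smallest Mahalanobis separation. Part (b) therefore allows errors in the means of the same order as the specialized analyses~\cite{kc,bing}, although those have a better dependence on $w$.

The symmetric mixture of~\cite{bwy} arises from $X\sim\N(\ts,I)$ by a random change of sign. The conditional covariance of $X$ is $YY^\top\sech^2\langle\ts,Y\rangle$. A change of measure to $G\sim\N(0,I)$ gives
\begin{equation}
\label{EqnFold}
I_{\mathrm c}-I_{\mathrm o}=e^{-\|\ts\|_2^2/2}\,\E\big[GG^\top\sech\langle\ts,G\rangle\big],\qquad\text{so that}\quad\gamma\le e^{-\|\ts\|_2^2/2}.
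\end{equation}
From this bound alone, Theorem~\ref{ThmSharp} gives the radius $(\frac12-o(1))\|\ts\|_2$ for strong signals, compared with $\frac14\|\ts\|_2$ in~\cite{bwy}. For weak signals, Theorem~\ref{ThmEfficient} gives the sample size $d/\|\ts\|_2^4$ and the error $\sqrt{d/n}/\|\ts\|_2$, which are the minimax scalings~\cite{wuzhou}.

\subsection{Mixtures of regressions}

Define $w$ and $\tau$ as before, using the joint laws of $(U,V)$ in the $k$ components. For a common noise level, one can take $\tau$ to be a positive function of $\min_{i\ne j}\|\beta_i-\beta_j\|_2/\sigma$ alone.

\begin{corollary}[Mixtures of regressions at any signal-to-noise ratio]
\label{CorMOR}
Corollary~\ref{CorGMM}(a) holds for mixtures of $k$ regressions, with $d=k(p+2)-1$ and
\[
\operatorname{dist}(\theta',\ts):=\max_j\big\{|w_j'-w_j|+\|\beta_j'-\beta_j\|_2/\sigma_j+|\sigma_j'/\sigma_j-1|\big\}.
\]
\end{corollary}

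This complements~\cite{kcmlr}, which gives a larger basin but requires a high signal-to-noise ratio.

\subsection{Linear regression with missing covariates}

\begin{corollary}[Missing covariates at any rate]
\label{CorMissing}
Let $\lambda_0:=(1-\pi)/(1+\pi\|\ts\|_2^2/\sigma^2)$. There are absolute constants $c,C$ such that if $\eps\le c\lambda_0$, then with probability at least $1-\delta$, from every start with $\|\theta^0-\ts\|_2\le c\sigma\sqrt{\lambda_0}$,
\[
\|\theta^t-\ts\|_2\le e^{-\lambda_0t/8}\|\theta^0-\ts\|_2+C\sigma\eps/\sqrt{\lambda_0}\qquad\text{for all }t\ge1 .
\]
\end{corollary}

The corresponding result in~\cite{bwy} needs $\pi$ to be below a threshold that decays as the fourth power of $\sigma/\|\ts\|_2$. Here every $\pi<1$ is allowed.

\section{Discussion}

Regularity of the complete data, together with one eigenvalue at the true parameter, gives a basin of attraction, a rate of convergence, a sample size and a statistical error for EM. If the data in any of our examples are further censored, quantized or corrupted by a known mechanism, the theorems still apply with the same $K$. Only $\lambda$ changes.

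The theory has limits. The samples are independent, so hidden Markov models are not covered. Misspecification is measured in $\chi^2$, which excludes gross outliers. The constants are polynomial in $K$, and hence in the inverse of the smallest mixture weight, and we have not optimized the exponents. In Corollaries~\ref{CorGMM}(a) and~\ref{CorMOR}, the dependence on $(w,\tau)$ comes from a compactness argument and is not explicit.

Finally, the guarantees need an initializer, as Theorem~\ref{ThmSharp} shows that any result of this generality must. For fixed $K$ and $\lambda$, however, the initializer needs only constant accuracy, in any dimension. Moment methods reach such accuracy in polynomial time for mixtures of a fixed number of Gaussians~\cite{mv}, and EM then supplies the statistical efficiency.

\appendix

\section{Proofs of the general lemmas}

\subsection{Proof of Lemma~\ref{LemTilt}, and smoothness}
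\label{AppTilt}

We show that
\begin{equation}
\label{EqnSecondMoment}
\np{\E^H[h^2\mid Y]^{1/2}}\le48\np{h},
\end{equation}
which implies~\eqref{EqnTiltA}. Rescale so that $\np{h}=1/24$, and let $W:=\E^H[e^{|h|}\mid Y]\ge1$. Jensen's inequality gives $W\le\E[e^{|h|+H}\mid Y]\,\E[e^{-H}\mid Y]$. Hence $\E W\le\nl{e^{|h|+H}}{2}\nl{e^{-H}}{2}\le2$, and so $\np{\log W}\le1$. The function $x\mapsto(1+\log x)^2$ is concave on $[1,\infty)$. Therefore $\E^H[h^2\mid Y]^{1/2}\le1+\log W$, which proves~\eqref{EqnSecondMoment}.

Next let $H_\alpha:=H'+\alpha(H-H')$ for $\alpha\in[0,1]$. The derivative of $\Phi(H_\alpha)$ is $\E^{H_\alpha}[H-H'\mid Y]$, so~\eqref{EqnTiltC} follows from~\eqref{EqnTiltA}. The derivative of $\E^{H_\alpha}[h\mid Y]$ is a conditional covariance, at most $\E^{H_\alpha}[h^2\mid Y]^{1/2}\,\E^{H_\alpha}[(H-H')^2\mid Y]^{1/2}$ in absolute value. By~\eqref{EqnSecondMoment}, its $L^8$ norm is at most $C\np{h}\np{H-H'}$. Integrating, and applying~\eqref{EqnTiltA} to $h-h'$, gives~\eqref{EqnTiltB}. \qed

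\paragraph{Smoothness:}
Let $r_0:=1/(1000K)$. The first three derivatives of $L_\theta$ have moments of all orders, uniformly on $\B(2r_0)$. By the Sobolev inequality with an exponent larger than $d$, the suprema of $|L_\theta|$, $|\nabla L_\theta|$ and $\|\nabla^2L_\theta\|_{\mathrm{op}}$ over this ball also have moments of all orders. Concavity gives $e^{L_\theta}\le e^{\langle\theta,T\rangle}$. On the ball, this is bounded by the maximum of finitely many square-integrable variables $e^{\langle v,T\rangle}$ with $|v|\le4r_0$.

These envelopes justify two differentiations under $\E$ and, almost surely, under $\E[\,\cdot\mid Y]$. They also show that the resulting conditional expectations are continuous in the parameters. They are used only qualitatively. Differentiating $\E e^{L_\theta}=1$ gives $\E T=0$ and $\E\nabla^2L_0=-I$.

\subsection{Proof of Lemma~\ref{LemDeviation}}
\label{AppDeviation}

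Let $\bar\E$ denote expectation under $\bar P$, and put $z:=n\eps^2\ge d+\log(1/\delta)$. Since $\omega\le1$, every function $W$ of $Y$ satisfies $|(\bar\E-\E)W|\le\omega\nl{W}{2}$ and $\bar\E|W|\le\sqrt2\nl{W}{2}$.

Bernstein's inequality~\cite[Theorem 2.10]{blm} states that if $\bar\E|W|^j\le\frac12j!\,\sigma^2b^{j-2}$ for all integers $j\ge2$, then $|(\En-\bar\E)W|\le\sigma\sqrt{2x/n}+bx/n$ with probability at least $1-2e^{-x}$. Suppose that $\nl{W}{8}\le\sigma$ and $\np{W}\le b$. Two applications of the Cauchy--Schwarz inequality give $\bar\E|W|^j\le\sqrt2\,\sigma^2(4(j-2)b)^{j-2}$. Consequently,
\begin{equation}
\label{EqnBernstein}
|(\En-\E)W|\le C\Big(\sigma\sqrt{x/n}+\sigma\omega+bx/n\Big)\qquad\text{with probability at least }1-2e^{-x}.
\end{equation}

\begin{lemma}
\label{LemChain}
Let $(H_\xi,h_\xi)$ be functions of $X$, indexed by $\xi\in\R^m$ with $|\xi|\le r_0$ and $m\le2d$. Suppose that $\np{H_\xi}\le1/48$ and $\np{h_\xi}\le C_2$, and that both families are $C_2$-Lipschitz for $\np{\cdot}$. Suppose also that $F_\xi:=\E^{H_\xi}[h_\xi\mid Y]$ is almost surely continuous in $\xi$. If $\sqrt\eps\le r_0$, then with probability at least $1-e^{-10z}$,
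\[
|(\En-\E)(F_\xi-F_0)|\le C(|\xi|^2+\eps)^{3/2}\qquad\text{for all }|\xi|\le r_0/2 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{LemTilt} does not make the increments of $F_\xi$ small in $\np{\cdot}$, so we bracket it by processes whose increments are. Fix $\rho\in[\sqrt\eps,r_0]$, put $s:=\rho^3/(48C_2)$, and define
\[
F^\pm_\xi:=\frac{\Phi(H_\xi\pm sh_\xi)-\Phi(H_\xi)}{\pm s}=\int_0^1\E^{H_\xi\pm\alpha sh_\xi}[h_\xi\mid Y]\,d\alpha .
\]
Convexity of $\Phi$ gives $F^-_\xi\le F_\xi\le F^+_\xi$. Apply~\eqref{EqnTiltA} and~\eqref{EqnTiltB} to the integral, and~\eqref{EqnTiltC} to the quotient. This gives
\begin{align*}
\nl{F^\pm_\xi-F_\xi}{8}&\le C\rho^3, & \np{F^\pm_\xi-F_\xi}&\le C,\\
\nl{F^\pm_\xi-F^\pm_{\xi'}}{8}&\le C|\xi-\xi'|, & \np{F^\pm_\xi-F^\pm_{\xi'}}&\le C\min\{1,|\xi-\xi'|/\rho^3\}.
\end{align*}

Let $\mathcal C_0=\{0\}$. For $i\ge1$, let $\mathcal C_i$ be a $2^{-i}\rho$-net of $\{|\xi|\le\rho\}$ with at most $(3\cdot2^i)^m\le e^{4id}$ points. Link each point of $\mathcal C_i$ to a nearest point of $\mathcal C_{i-1}$. The increment of $F^\pm$ along such a link satisfies the hypotheses of~\eqref{EqnBernstein} with
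\[
\sigma=C2^{-i}\rho,\qquad b=C\min\{1,2^{-i}\rho^{-2}\}\le C2^{-i/2}/\rho .
\]
Take $x=20\,i\,n\rho^4$, and recall that $\omega\le\rho^2$. The deviation along the link is then at most $Ci2^{-i/2}\rho^3$, which is summable in $i$. Likewise, taking $x=20n\rho^4$ gives $|(\En-\E)(F_0^\pm-F_0)|\le C\rho^3$. Since $n\rho^4\ge d$, these bounds hold together with probability at least $1-9e^{-16n\rho^4}$.

On this event, for every $\xi\in\bigcup_i\mathcal C_i$,
\[
\En(F_\xi-F_0)\le\En(F_\xi^+-F_0)\le\E(F^+_\xi-F_0)+C\rho^3\le\E(F_\xi-F_0)+C\rho^3 .
\]
The process $F^-$ gives the matching lower bound, and continuity extends both bounds to all $|\xi|\le\rho$. A union bound over the radii $\rho=2^j\sqrt\eps\le r_0$, $j\ge0$, completes the proof.
\end{proof}

\paragraph{Proof of~\eqref{EqnDevB}:}
Apply Lemma~\ref{LemChain} with $\xi=\theta$, $H_\xi=L_\theta$ and $h_\xi=\nabla L_\theta[u]$, for each $u$ in a $1/4$-net of the unit sphere with at most $9^d$ points.

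\paragraph{Proof of~\eqref{EqnDevC}:}
For $u$ in the same net, take $\xi=(\theta,\theta')$, $H_\xi=L_\theta$ and $h_\xi=\nabla^2L_{\theta'}[u,u]$. Then
\[
\nabla^2Q_n(\theta'|\theta)[u,u]=\E F_0+(\En-\E)F_0+\E(F_\xi-F_0)+(\En-\E)(F_\xi-F_0).
\]
The first term equals $-1$. In absolute value, the second is at most $C\eps$ by~\eqref{EqnBernstein} with $x=10z$, and the third is at most $C|\xi|$ by~\eqref{EqnTiltB}. Lemma~\ref{LemChain} bounds the fourth.

\paragraph{Proof of~\eqref{EqnDevA}:}
Let $u$ satisfy $\no{u}^2+\eps|u|^2=1$, and put $W:=\langle S,u\rangle$. Then $\nl{W}{2}\le1$ and $\np{W}\le b:=K/\sqrt\eps$. Hence $|\bar\E W|\le\omega$ and $\bar\E W^2\le1+16\omega b^2\le C$. For $j\ge3$ we have $b^{j-1}\le(b^2)^{j-2}$, and so
\[
\bar\E|W|^j\le(\bar\E W^2)^{1/2}(\bar\E W^{2j-2})^{1/2}\le C(4jb)^{j-1}\le C\,j!\,(C/\eps)^{j-2}.
\]
Bernstein's inequality with $x=10z$ gives $|\En W|\le C\eps$. A $1/2$-net of such vectors $u$, with at most $5^d$ points, yields~\eqref{EqnDevA}.

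The total failure probability is at most $6\cdot9^de^{-10z}\le\delta$. In the population case all deviation terms vanish, and the lemma holds with $\eps=0$. \qed

\section{Proof of Theorem~\ref{ThmSharp}}
\label{AppSharp}

The Gaussian model is $K$-regular for an absolute $K$, so Theorem~\ref{ThmEfficient} gives $\REM(\gamma)\ge c_0\sqrt{1-\gamma}$. Together with the two limits proved below, this implies $\REM\ge cr$ on all of $(0,1)$. The inequality $\REM\le\Ropt$ holds by definition. For the lower bounds we take $\ts=0$, so that $T=X$ and $M(\theta)=\E\,\E_\theta[X\mid Y]=\theta+\E s_\theta$. Fix $\eta\in(0,1/4]$ and write $r=r(\gamma)$.

\subsection{Lower bounds}

\paragraph{The limit $\gamma\to0$:}
The function $\Psi(\theta):=\E\Phi(\langle\theta,X\rangle)$ is convex and nonnegative, with gradient $M(\theta)$. Let $|\theta|\le(1-\eta)r$. Apply Lemma~\ref{LemSmall} with $\sigma^2=\gamma|\theta|^2$ and $\gamma=e^{-2r^2}$ to get
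\[
\Psi(\theta)\le\eta^{-1}|\theta|^\eta\exp\big\{\eta\big((1+\eta)|\theta|^2-r^2\big)\big\}\le\eta^{-1}r^\eta e^{-\eta^2r^2}.
\]
For unit $u$, we have $\langle M(\theta),u\rangle\le\Psi(\theta+u)$. Thus the last expression bounds $|M(\theta)|$ whenever $|\theta|\le(1-\eta)r-1$. It tends to zero, so one step lands in the ball of Theorem~\ref{ThmEfficient}. Hence $\liminf_{\gamma\to0}\REM/r\ge1-\eta$.

\paragraph{The limit $\gamma\to1$:}
Let $0<|\theta|\le(1-\eta)\sqrt{\lambda/2}$. The error terms below refer to $\lambda\to0$, and are uniform over kernels and dimensions. Write the Hermite expansion $e^{L_\theta}-1=\sum_{j\ge1}h_j$. The terms are orthogonal, with $h_1=\langle\theta,X\rangle$ and $\E h_j^2=|\theta|^{2j}/j!$, and $h_j$ is homogeneous of degree $j$ in $\theta$. Define
\[
N:=\sum_{j\ge2}h_j,\qquad\nu:=\nl{N}{2},\qquad D:=e^{\ell_\theta}-1=\langle S,\theta\rangle+\E[N\mid Y],\qquad\chi:=\nl{D}{2}.
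\]
Since $\nu=(1+o(1))|\theta|^2/\sqrt2$, we have $\no{\theta}\ge\sqrt\lambda|\theta|\ge(2+\eta)\nu$ for small $\lambda$. Therefore
\begin{equation}
\label{EqnChi}
\chi\ge(1+\eta)\nu\ge|\theta|^2/2,\qquad\chi\ge\sqrt\lambda\,|\theta|/2 .
\end{equation}
By~\eqref{EqnProduct}, $M(\theta)=\theta-g$ with $g=\E[Ds_\theta]$. Let $y:=\E[DN]/\nu$. The variables $X_1,\dots,X_d,N/\nu$ are orthonormal, so Bessel's inequality gives $|\E[DX]|^2+y^2\le\chi^2$. Also $|g-\E[DX]|=|\E[D(s_\theta-S)]|\le C|\theta|\chi$ by~\eqref{EqnTiltB}. Hence
\[
|g|^2\le\chi^2-y^2+o(\chi^2).
\]

Next let $W:=\langle s_\theta,\theta\rangle$. Differentiating $e^{\ell_\theta}$ in the radial direction gives
\[
(1+D)W=\E\Big[\sum_{j\ge1}jh_j\Bigm|Y\Big]=D+\E[N\mid Y]+E,\qquad\text{where }\nl{E}{2}\le C|\theta|^3=o(\chi).
\]
Both $\nl{D}{6}$ and $\nl{W}{6}$ are $O(|\theta|)$. By H\"older's inequality and~\eqref{EqnChi},
\[
|\E[D^2W]|\le\chi^{3/2}\nl{D}{6}^{1/2}\nl{W}{6}\le C|\theta|^{1/2}\chi^2 .
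\]
It follows that $\langle g,\theta\rangle=\E[DW]=\chi^2+\nu y+o(\chi^2)$. Combining the two estimates,
\[
|M(\theta)|^2-|\theta|^2\le-\chi^2-2\nu y-y^2+o(\chi^2)\le-\chi^2+\nu^2+o(\chi^2).
\]
By~\eqref{EqnChi}, for small $\lambda$ this is at most $-c_\eta\lambda|\theta|^2$ with $c_\eta>0$. So $M$ contracts the ball toward zero, and $\liminf_{\gamma\to1}\REM/r\ge1-\eta$.

\subsection{Upper bounds}

\paragraph{A bound for all procedures:}
Take $d=1$, and let the kernel change the sign of $X$ at random. The parameters $a$ and $-a$ give the same law of $Y$. By~\eqref{EqnFold}, both have the fraction of missing information
\[
\gamma(a)=e^{-a^2/2}\,\E[G^2\sech(aG)],
\]
which decreases continuously from one to zero on $[0,\infty)$. No rule started at $\theta^0=0$ can be correct for both, so $\Ropt(\gamma(a))\le a$. The bound $\gamma(a)\le e^{-a^2/2}$ gives $a\le2r$. The expansion $\gamma(a)=1-2a^2+O(a^4)$ gives $a/r\to1$ as $\gamma\to1$.

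\paragraph{A bound for EM as $\gamma\to0$:}
Take $d=1$, $\ts=0$ and a large threshold $x$. Put $q:=\mathbb P(X>x)\asymp x^{-1}e^{-x^2/2}$. If $X\le x$, the kernel reports $X$. Otherwise it reports an independent standard normal variable conditioned to be at most $x$. Given $Y$, the variable $X$ equals $Y$ with probability $1-q$, and otherwise follows the normal tail above $x$. The fraction of missing information is at most $\E(X-Y)^2\le Cxe^{-x^2/2}$. Choose $x$ so that this bound equals $\gamma$. Then $x=(2+o(1))r$.

For $\theta>0$, the posterior probability under $\theta$ that $X=Y$ is at most $e^{-\theta(x-Y)}/q$. Hence
\[
M(\theta)\ge x-\E\big[(x-Y)\min\{1,e^{-\theta(x-Y)}/q\}\big].
\]
Suppose that $\theta\ge(\frac12+\eta)x$. On the event $Y\le\eta x/2$, we have $\theta(x-Y)\ge(1+\eta)x^2/2$, so the minimum is at most $Cxe^{-\eta x^2/2}$. The complementary event contributes at most $2xe^{-\eta^2x^2/8}$. For large $x$, we conclude that $M(\theta)\ge x-1\ge(\frac12+\eta)x$. This half-line is therefore invariant, and $\limsup_{\gamma\to0}\REM/r\le1+2\eta$. Letting $\eta\to0$ completes the proof. \qed

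\section{Proofs for specific models}
\label{AppModels}

We use two facts about a polynomial $q$ of degree at most two in a Gaussian vector of any dimension. Hypercontractivity~\cite{janson} gives $\np{q}\le\nl{q}{2}$. The Carbery--Wright inequality~\cite{cw} gives $\mathbb P(|q|\le s\nl{q}{2})\le C\sqrt s$ for nonzero $q$, with $C$ absolute.

\subsection{Observed information in a Gaussian mixture}

The next lemma is close in spirit to the strong observability results of Liu and Moitra~\cite{liumoitra}. We give a direct proof using the Maurey--Pisier interpolation~\cite{pisier}.

\begin{lemma}
\label{LemIndep}
For each $k$ and $\tau>0$ there is $\kappa>0$ with the following property. In any dimension, if the Gaussian densities $\phi_1,\dots,\phi_k$ are pairwise at total variation distance at least $\tau$, then
\[
\int\Big|\sum_jq_j\phi_j\Big|\ge\kappa\max_j\|q_j\|_{L^2(\phi_j)}\qquad\text{for all polynomials $q_j$ of degree at most two.}
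\]
\end{lemma}

\begin{proof}
Suppose not. There is then a sequence of instances, in varying dimensions, in which the maximum equals one and is attained at $j=1$, while the integral tends to zero. By an affine map, take $\phi_1$ to be standard normal, and put $l_j:=\log(\phi_j/\phi_1)$. Passing to a subsequence, we may assume that each affinity
\[
a_j:=\int\sqrt{\phi_1\phi_j}=e^{-\mu_j^\top(I+\Sigma_j)^{-1}\mu_j/4}\prod_i\Big(\frac{2\sqrt{s_{ji}}}{1+s_{ji}}\Big)^{1/2}
\]
converges, where $s_{ji}$ are the eigenvalues of $\Sigma_j$. Let $\mathcal I$ be the set of indices with a positive limit.

\emph{Distant components.} Two applications of the Cauchy--Schwarz inequality give $\int|q_je^{l_j}|^{1/2}\phi_1\le a_j^{1/2}$. The terms with $j\notin\mathcal I$ thus vanish in $\phi_1$-probability, and so does $\sum_{j\in\mathcal I}q_je^{l_j}$.

\emph{Nearby components.} For $j\in\mathcal I$, the formula for $a_j$ shows that $\|\mu_j\|_2$, $\|\Sigma_j-I\|_F$ and $\|\Sigma_j^{-1}\|_{\mathrm{op}}$ stay bounded. Hence $l_j$ is bounded in $L^2(\phi_1)$. Moreover, $q_j$ is tight under $\phi_1$, because $\phi_1(|q_j|>s)\le\phi_1(l_j<-b)+e^b/s^2$ for all $b$ and $s>0$. For distinct $i,j\in\mathcal I$, the variance
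\begin{equation}
\label{EqnVar}
\Var_{\phi_1}(l_i-l_j)=\tfrac12\|\Sigma_i^{-1}-\Sigma_j^{-1}\|_F^2+\|\Sigma_i^{-1}\mu_i-\Sigma_j^{-1}\mu_j\|_2^2
\end{equation}
stays bounded away from zero. Otherwise the Kullback--Leibler divergence between $\phi_i$ and $\phi_j$ would vanish along a subsequence.

\emph{Restriction to a circle.} Let $G,G'$ be independent standard normal vectors, and set $G_\alpha:=G\cos\alpha+G'\sin\alpha$. Each $G_\alpha$ has density $\phi_1$. The functions $\alpha\mapsto q_j(G_\alpha)$ and $\alpha\mapsto l_j(G_\alpha)$ are trigonometric polynomials of degree at most two. For $j\in\mathcal I$ their coefficients are tight, being determined by the values at five fixed angles. Along a further subsequence, they converge jointly in law to random trigonometric polynomials $\bar q_j$ and $\bar l_j$. Almost surely,
\begin{equation}
\label{EqnRelation}
\sum_{j\in\mathcal I}\bar q_j(\alpha)e^{\bar l_j(\alpha)}=0\qquad\text{for all }\alpha .
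\end{equation}
Hypercontractivity gives uniform integrability, so $\E\bar q_1(0)^2=1$. Apply the Carbery--Wright inequality to $(l_i-l_j)(G)-(l_i-l_j)(G')$, whose second moment is twice~\eqref{EqnVar}. It shows that, almost surely, no difference $\bar l_i-\bar l_j$ with $i\ne j$ is constant.

For such exponents, a nontrivial relation~\eqref{EqnRelation} is impossible, even with coefficients that are rational in $e^{\mathrm i\alpha}$. Indeed, take a relation with the fewest nonzero terms; it has at least two. Divide by one term and differentiate. By minimality, the ratio of any two terms is constant. Then some $e^{\bar l_i-\bar l_j}$ is rational in $e^{\mathrm i\alpha}$. But the exponential of a nonconstant Laurent polynomial has an essential singularity at zero or infinity. Thus $\bar q_1=0$ almost surely, a contradiction.
\end{proof}

In both of our mixture models, a directional score has the form $\langle u,T\rangle=q_Z(Y)$, where the $q_j$ are polynomials of degree at most two, and $Y$ has a Gaussian density $\phi_j$ given $Z=j$. Since $L^2$ norms dominate $L^1$ norms,
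\begin{equation}
\label{EqnLambdaMix}
\no{u}^2\ge\Big(\int\Big|\sum_jw_jq_j\phi_j\Big|\Big)^2\ge\kappa^2\max_jw_j^2\|q_j\|^2_{L^2(\phi_j)}\ge\frac{\kappa^2w}{k}\nc{u}^2 .
\end{equation}
As $k\le1/w$, this bounds $\lambda$ below in terms of $(w,\tau)$.

\subsection{Proof of Corollary~\ref{CorGMM}}

\paragraph{Part (a):}
If $\nc{u}=1$, then $\|q_j\|_{L^2(\phi_j)}\le w^{-1/2}$ for all $j$, and so $\np{q_Z(Y)}\le w^{-1/2}$. The model is thus $K$-regular with $K=O(w^{-3/2})$.

It remains to compare the two distances. In normalized coordinates, $A$ is convex, with $\nabla A(0)=0$ and $\frac12I\preceq\nabla^2A\preceq2I$ on $\B(c)$. Hence $|\theta'|$ and $|\nabla A(\theta')|$ are within a factor of two when either is small. The vector $\nabla A(\theta')$ is the mean of $T$ under $\theta'$. Computing its norm in the Hermite basis of each component gives
\[
|\nabla A(\theta')|^2=\sum_j\frac1{w_j}\Big\{(w_j'-w_j)^2+(w_j')^2\Big(\|m_j\|_2^2+\tfrac12\|\Delta_j+m_jm_j^\top\|_F^2\Big)\Big\}.
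\]
So $\nc{\theta'-\ts}$ and $\operatorname{dist}(\theta',\ts)$ agree up to a factor polynomial in $1/w$, whenever either is below an inverse polynomial in $1/w$. The claim now follows from~\eqref{EqnLambdaMix} and Theorem~\ref{ThmEfficient}.

\paragraph{Part (b):}
Let $\pi_j(Y)$ be the posterior probability of label $j$. We have
\[
\E[1-\pi_Z(Y)]\le\sum_{i\ne j}\int\min\{w_i\phi_i,w_j\phi_j\}\le2k(1-\tau).
\]
Also $\Var(q_Z\mid Y)=\frac12\sum_{i\ne j}\pi_i\pi_j(q_i-q_j)^2\le2\sum_i\pi_i(1-\pi_i)q_i^2$. By the Cauchy--Schwarz inequality,
\[
\gamma\le\sup_{\nc{u}=1}2\nl{q_Z}{4}^2\sqrt{2k(1-\tau)}\le46\,w^{-3/2}e^{-\Lambda/2}\le e^{-\Lambda/4}
\]
when $C_0$ is large. In particular $\lambda\ge1/2$, so the constants in part (a) are polynomial in $1/w$.

Now consider a start as in the statement. On component $j$, in standardized coordinates $x$, the variable $L_{\theta^0}$ equals a constant plus $\frac12(x^\top B_jx-\operatorname{tr}B_j)+\langle b_j,x\rangle$. Here $B_j=I-(I+\Delta_j)^{-1}$ and $b_j=(I+\Delta_j)^{-1}m_j$. The constant is $\log(w_j'/w_j)$ minus a Kullback--Leibler divergence, and is $O(1+\Lambda/C_0)$. For standard normal $x$ and $\|B\|_{\mathrm{op}}\le1/2$, a Gaussian integral gives
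\[
\log\E\exp\big\{\tfrac12(x^\top Bx-\operatorname{tr}B)+\langle b,x\rangle\big\}\le\|B\|_F^2+\|b\|_2^2 .
\]
We have $8\|B_j\|_{\mathrm{op}}\le1/2$ and $\langle\theta^0-\ts,T\rangle=L_{\theta^0}-\E L_{\theta^0}$. Therefore $\log\E e^{\pm8\langle\theta^0-\ts,T\rangle}=O(1+\Lambda/C_0)$, which is at most $\Lambda/32$ for large $C_0$. Apply Theorem~\ref{ThmLarge}, with the upper bound $e^{-\Lambda/4}$ in place of $\gamma$, to the first step. Apply Theorem~\ref{ThmEfficient} to the remaining steps. \qed

\subsection{Proof of Corollary~\ref{CorMOR}}

Parameterize by the logits $\alpha_j$ of the weights, with $\alpha_k=0$, together with $a_j:=\sigma_j/\sigma_j'$ and $b_j:=(\beta_j'-\beta_j)/\sigma_j'$. Let $e=(V-\langle\beta_Z,U\rangle)/\sigma_Z$. Up to a term free of the parameters, the complete log likelihood is
\[
\alpha_Z-\log\sum_je^{\alpha_j}+\log a_Z-\tfrac12\big(a_Ze-\langle b_Z,U\rangle\big)^2,
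\]
which is concave. For a direction $u=(\dot\alpha,\dot a,\dot b)$, we have
\[
\nc{u}^2=\Var(\dot\alpha_Z)+\sum_jw_j\big(2\dot a_j^2+\|\dot b_j\|_2^2\big).
\]
This norm is locally equivalent to $\operatorname{dist}$, up to factors polynomial in $1/w$. Given $Z$, each directional derivative of order at most three is a polynomial of degree at most two in $e$, $\langle b_Z,U\rangle$ and $\langle\dot b_Z,U\rangle$. For unit $u$ and $\theta\in\B(\sqrt w/2)$, we have $a_j\ge1/2$, and these polynomials have $L^2$ norms polynomial in $1/w$. By hypercontractivity, the model is $K$-regular with $K$ polynomial in $1/w$. Now apply~\eqref{EqnLambdaMix} and Theorem~\ref{ThmEfficient}. \qed

\subsection{Proof of Corollary~\ref{CorMissing}}

With $v=(\theta-\ts)/\sigma$, we have $L_\theta=e\langle v,U\rangle-\frac12\langle v,U\rangle^2$. Thus $\nc{u}=\|u\|_2/\sigma$, and the model is $K$-regular for an absolute $K$. Given the pattern of missingness and the observed covariates, $V$ is normal with mean $\langle\theta_{\mathrm{obs}},U_{\mathrm{obs}}\rangle$ and variance $\sigma^2+\|\theta_{\mathrm{mis}}\|_2^2$. Keep only the information carried by the mean, and apply Jensen's inequality:
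\[
\no{u}^2\ge\sum_iu_i^2(1-\pi)\,\E\Big[\frac1{\sigma^2+\|\ts_{\mathrm{mis}}\|_2^2}\Bigm|i\text{ is observed}\Big]\ge\frac{(1-\pi)\|u\|_2^2}{\sigma^2+\pi\|\ts\|_2^2}.
\]
Hence $\lambda\ge\lambda_0$, and Theorem~\ref{ThmEfficient} applies. \qed

\end{document}
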